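# Persistent junk on eccentric orbits and the fastest start-up in time-domain modeling of extreme mass ratio binaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-domain simulations of a particle orbiting a Schwarzschild black hole usually begin from trivial data. Field, Hesthaven, and Lau found numerically that an impulsive start leaves a static Jost junk solution for circular orbits and an unexplained persistent solution for eccentric ones, and that smoothing the source reduces the junk. We determine the persistent solution for every stable bound geodesic, together with the sharp rate at which it emerges. It radiates whenever the eccentricity is nonzero. Away from resonance it raises the mean energy luminosity and leaves the mean angular momentum luminosity unchanged. We then find the best possible smoothing. If $\omega_*>0$ is the lowest frequency in the waveform, a start-up of duration $T$ can reduce all remaining junk, including the Price tail, to $\exp[-\frac{2\pi}{3\sqrt3}\omega_*T+o(T)]$. No start-up of subexponential size acting within a fixed radius can do better.

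## I. Introduction

Each radiative multipole ($\ell\ge2$) of the metric perturbation of an extreme mass ratio binary is described by a master function obeying

$$
L\Psi\equiv-\partial_t^2\Psi+\partial_x^2\Psi-V\Psi=f\,[G\,\delta(r-r_p(t))+F\,\delta'(r-r_p(t))]. \tag{1}
$$

Here $f=1-2M/r$, $x$ is the tortoise coordinate, $r_p(t)$ is the particle's radius, and $V>0$ is the Regge–Wheeler or Zerilli potential. The correct initial data are generally unavailable, so one starts from zero. The difference between the resulting field and the physical one is called junk.

Field, Hesthaven, and Lau [1] evolved a first order form of (1) and observed that some of the junk never leaves. For circular orbits they matched it empirically to a static, discontinuous Jost solution. For eccentric orbits they reported large luminosity errors but had no analytic description. Their remedy was to multiply the source by an error function ramp.

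Jaramillo, Sopuerta, and Canizares [3] traced the Jost solution to a constant offset in the jump of $\Psi$, and Field *et al.* [4] interpreted the offset as a constraint violation. Bishoyi *et al.* [5] gave the offset for a general ramp and remarked that it can radiate on an eccentric orbit. Even with no offset, the start-up excites a power-law tail [7–9]. Yin *et al.* [6] related this artificial tail to the Fourier transform of the ramp and compared several standard windows. These works do not determine the eccentric junk solution, nor how quickly junk can be removed.

We settle both questions. Theorem 1 gives the persistent solution for any stable bound geodesic. Theorem 2, our main result, shows that the least time in which all junk can be brought below a tolerance $\mathrm{tol}$ is

$$
T=[1+o(1)]\,\frac{\log(1/\mathrm{tol})}{\kappa\,\omega_*},\qquad \kappa=\frac{2\pi}{3\sqrt3}\simeq1.209 . \tag{2}
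$$

The constant $\kappa$ does not depend on the orbit, the multipole, or the parity.

A rough comparison shows the size of the gain. The ramp of [1], with duration $\tau$ and steepness $\delta$, has a truncation error of about $e^{-\delta\tau^2/4}$ and suppresses the tail of a source of frequency $\omega$ by about $e^{-\omega^2/4\delta}$. Balancing the two gives the exponent $1/4$ in place of $\kappa$.

We use three ideas from earlier work: the branch cut description of tails [7,8], extended homogeneous solutions [11], and exact radiation boundary kernels [12]. Our ramp is related in spirit to the acceleration of alternating series by Cohen, Rodriguez Villegas, and Zagier [13].

Section II treats the persistent solution and its effect on luminosities. Section III proves (2), first for a model kernel and then for the master equations. Section IV discusses the scope of the results, and the Appendix derives the required properties of the Green function.

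## II. Jost solution for bound orbits

### A. Retarded solutions

Let the particle have radial period $T_r=2\pi/\Omega_r$ and mean angular velocity $\Omega_\phi$, with $x_-\le x_p(t)\le x_+$. Fix a compact interval $K$ containing $[x_-,x_+]$ in its interior, with length $d$ and right endpoint $x_0$. We solve (1) on the whole line. Angle brackets denote long-time averages, and $*$ denotes convolution in time.

With $\partial_\perp=\partial_x+\dot x_p\partial_t$, the source in (1) is equivalent to smooth jump data [2]

$$
j(t)=[\![\Psi]\!],\qquad k(t)=[\![\partial_\perp\Psi]\!].
$$

Indeed, by Green's identity it acts on a test function $\varphi$ as $\int(k\varphi-j\,\partial_\perp\varphi)\,dt$ along the worldline. The data have two symmetries:

$$
(j,k)(t+T_r)=e^{-im\Omega_\phi T_r}(j,k)(t),\qquad
\overline{(j,k)}(2t_*-t)=e^{i\chi_*}(j,k)(t). \tag{3}
$$

Here $t_*$ is a time of periastron and $\chi_*$ is a constant. The second symmetry holds because reflecting both $t$ and $\phi$ about periastron preserves the orbit. The source frequencies are $\omega_n=m\Omega_\phi+n\Omega_r$. For a circular orbit only $n=0$ occurs, and $T_r$ may be chosen freely.

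Let $y_L$ and $y_R$ solve $y''=(V+s^2)y$, with $y_L\propto e^{sx}$ as $x\to-\infty$ and $y_R\propto e^{-sx}$ as $x\to\infty$. Set $W=y_L'y_R-y_Ly_R'$. The Green function $g$ and the radiation boundary kernel $\mathcal B$ have Laplace transforms

$$
\hat g(s;x,x')=\frac{y_L(x_<)\,y_R(x_>)}{W},\qquad
\hat{\mathcal B}(s)=s+\frac{y_R'(x_0)}{y_R(x_0)} .
$$

The static solutions are $v_L$, which is bounded at the horizon and asymptotic to $r^{\ell+1}$, and $v_R=v_L\int_x^\infty v_L^{-2}dx'$. Since $V>0$, both $v_L$ and $v_L'$ are positive.

**Proposition 1.** *Let $\gamma(t)$ be $\mathcal B$, or $g(t;x,x')$, or a derivative of $g$. The following hold for $t\ge d+1$, uniformly for $x,x'\in K$.*

*(i) $\partial_t^n\gamma=O(t^{-2\ell-3-n})$. Moreover $\mathcal B$ is integrable on $(0,\infty)$, and*

$$
g=(-1)^{\ell+1}(2\ell+2)\,\Gamma_\ell\,\frac{v_L(x)v_L(x')}{t^{2\ell+3}}\,[1+o(1)],\qquad
\Gamma_\ell=\frac{4M(2\ell+1)!}{[(2\ell+1)!!]^2}. \tag{4}
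$$

*This formula may be differentiated in $x'$.*

*(ii) Given $R>0$ and $0<\zeta<\pi/4$, let $\Sigma=\{0<|\sigma|\le2R,\ |\arg\sigma|\le\pi/2-\zeta\}$. There is a polynomial $P$ with no zeros in $\mathrm{Re}\,s\ge0$, common to $g$ and its derivatives, such that*

$$
P(\partial_t)\gamma(t)=\int_0^R\rho(\sigma)e^{-\sigma t}d\sigma+O(e^{-Rt}). \tag{5}
$$

*The density $\rho$ is analytic on $\Sigma$ and is $O(|\sigma|^{2\ell+2})$. For $\gamma=\mathcal B$, the ratio $\rho/\sigma^{2\ell+2}$ has a nonzero limit as $\sigma\to0$ in $\Sigma$.*

The proof is in the Appendix. Equation (4) is the known Price tail [7,8].

By (i), bounded jump data have the retarded solution

$$
\Psi[j,k](t,x)=-\int\big[k(t')\,g-j(t')\,\partial_\perp' g\big](t-t';x,x_p(t'))\,dt', \tag{6}
$$

where $\partial_\perp'$ acts on the source point. We write $\Psi_{\rm ret}$ for the solution with the physical data.

Because the worldline is timelike, the equation $LH=0$ can be solved sideways, with $x$ as the evolution variable, from the data $H=j$ and $\partial_\perp H=k$. The solution is smooth and unique, so it inherits (3). Hence

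$$
H=\sum_nH_n(x)e^{-i\omega_nt},
$$

where the $H_n$ decay faster than any power of $n$, and each is a constant multiple of a real function.

The field $\Psi_{\rm ret}-H\,\Theta(x-x_p)$ solves the homogeneous equation everywhere. By (6), the harmonics of $\Psi_{\rm ret}$ are $c_n^+y_R$ for $x>x_+$ and $c_n^-y_L$ for $x<x_-$, evaluated at $s=-i\omega_n$. Therefore $H_n=c_n^+y_R-c_n^-y_L$.

For $\omega_n\ne0$, the solutions $y_L$ and $y_R$ are independent and each carries a nonzero flux $\mathrm{Im}(\bar yy')$. Neither is then a multiple of a real function, and so

$$
H_n\ne0\iff c_n^+\ne0\iff c_n^-\ne0\qquad(\omega_n\neq0). \tag{7}
$$

### B. The persistent solution

The system evolved in [1,2] uses coordinates $(\lambda,\xi)$ with $\lambda=t$, in which the particle stays at $\xi_p$:

$$
\begin{aligned}
\partial_\lambda\Psi&=\beta^\xi\Phi-\Pi,\\
\partial_\lambda\Pi&=\beta^\xi\partial_\xi\Pi-x_\xi^{-1}\partial_\xi(x_\xi^{-1}\Phi)+V\Psi+J_1\delta(\xi-\xi_p),\\
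\partial_\lambda\Phi&=\partial_\xi(\beta^\xi\Phi)-\partial_\xi\Pi+J_2\delta(\xi-\xi_p).
\end{aligned}\tag{8}
$$

Here $\beta^\xi=x_\lambda/x_\xi$. In our notation $J_1=k/x_\xi$ and $J_2=-dj/dt$.

Start (8) from trivial data, and multiply $J_{1,2}$ by a ramp $\alpha\in C^1[0,\infty)$ that equals 1 for $t\ge\tau$. The impulsive start is $\alpha\equiv1$.

Since $\partial_\lambda(\Phi-\partial_\xi\Psi)=\alpha J_2\delta(\xi-\xi_p)$, the field solves $L\Psi=0$ off the worldline and has jump $\int_0^t\alpha\,dj$. The second equation gives $[\![\partial_\perp\Psi]\!]=\alpha k$. For $t\geq\tau$ the jump data are therefore $(j+c,k)$, where

$$
c=-\alpha(0)j(0)-\int_0^\tau\dot\alpha\,j\,dt .
$$

This is the offset found in [3,5]. We call a mode *nonresonant* if no $\omega_n$ vanishes.

**Theorem 1.** *Let $\Psi_{\rm junk}=\Psi[1,0]$.*

*(a) Uniformly on $K$, $\Psi=\Psi_{\rm ret}+c\,\Psi_{\rm junk}+O(t^{-2\ell-2})$. For a nonresonant mode the remainder is*

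$$
(-1)^\ell\,\Gamma_\ell\,c\,\langle v_L'(x_p)\rangle\,v_L(x)\,t^{-2\ell-2}+o(t^{-2\ell-2}), \tag{9}
$$

*so the rate is sharp when $c\ne0$. When $c=0$ this remainder is $O(t^{-2\ell-3})$.*

*(b) $\Psi_{\rm junk}$ is real, $T_r$-periodic, and independent of $m$. With $s_n=-in\Omega_r$, for $x>x_+$ it equals*

$$
\sum_ne^{s_nt}\,\frac{y_R(x,s_n)}{W(s_n)}\Big\langle e^{-s_nt}\big[y_L'(x_p,s_n)-s_n\dot x_p\,y_L(x_p,s_n)\big]\Big\rangle . \tag{10}
$$

*The $n=0$ term is $v_R(x)\langle v_L'(x_p)\rangle$. For $x<x_-$, exchange $L$ and $R$, keeping $W$ unchanged. Each series extends up to the worldline as a homogeneous solution.*

*(c) For every eccentric orbit, $\Psi_{\rm junk}$ radiates both to infinity and into the horizon.*

*Proof.* (a) The remainder is $-\Psi[\tilde j,\tilde k]$, for bounded data that equal $(j+c,k)$ when $t<0$ and vanish when $t\ge\tau$. Proposition 1(i) and (6) give the bound $O(t^{-2\ell-2})$.

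The interval $[0,\tau]$ contributes $O(t^{-2\ell-3})$. The past data $(j,k)$ contribute $\sum_{q\ge0}e^{iqm\Omega_\phi T_r}b(t+qT_r)$, where $b$ is the integral over one period. Here $b=O(t^{-2\ell-3})$ and $\dot b=O(t^{-2\ell-4})$. For a nonresonant mode, summation by parts bounds this sum by $O(t^{-2\ell-3})$.

What remains is $-c\int_{-\infty}^0\partial'_\perp g\,dt'$. Its $\partial_{t'}$ part is $O(t^{-2\ell-3})$, and by (4) its $\partial_{x'}$ part is (9).

(b) The data $(1,0)$ are real and satisfy (3) with $m=0$. Taking Fourier coefficients in (6) gives (10). The extension to the worldline follows from the construction in Sec. II A.

(c) Suppose the solution $H$ with data $(1,0)$ were static. Then $H\equiv1$ on $[x_-,x_+]$, which forces $V=0$ there. So $H_n\ne0$ for some $n\ne0$, and by (7) this harmonic radiates in both directions. ∎

For a circular orbit, $\Psi_{\rm junk}$ equals $v_L'(x_p)v_R(x)$ on the right and $v_R'(x_p)v_L(x)$ on the left. An impulsive start has $c=-F(0,r_p)/f(r_p)$. This proves the empirical formula of [1].

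### C. Contamination of luminosities

For the Zerilli–Moncrief and Cunningham–Price–Moncrief functions, the luminosities read off at a point $x>x_+$ are

$$
\dot E=C_\ell|\dot\Psi|^2,\qquad \dot L=imC_\ell\bar\Psi\dot\Psi,\qquad C_\ell=\frac{(\ell+2)!}{64\pi(\ell-2)!}.
$$

The remainder in Theorem 1 and its time derivative both decay. For a nonresonant mode, $\Psi_{\rm ret}$ and $\Psi_{\rm junk}$ share no frequency, so their cross terms average to zero. Also $\langle\Psi_{\rm junk}\dot\Psi_{\rm junk}\rangle=0$, because $\Psi_{\rm junk}$ is real and periodic. Thus

$$
\langle\dot E\rangle=\langle\dot E\rangle_{\rm ret}+C_\ell|c|^2\langle\dot\Psi_{\rm junk}^2\rangle,\qquad
\langle\dot L\rangle=\langle\dot L\rangle_{\rm ret}. \tag{11}
$$

By Theorem 1(c), the energy error is strictly positive for every eccentric orbit with $c\neq0$.

An average over only $q$ radial periods retains the cross terms. By (3), their one-period size is multiplied by $|\sin(\pi qm\Omega_\phi/\Omega_r)/[q\sin(\pi m\Omega_\phi/\Omega_r)]|$. The eccentric orbit of [1] has $\Omega_\phi/\Omega_r\simeq1.908$, and there $q=4$. For $m=1$ the factor is about $0.8$. Surviving cross terms can have either sign, which is consistent with the errors in Table III of [1].

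## III. Optimal start-up

A *start-up of duration $T$* is a smooth pair $(j_T,k_T)$ that vanishes for $t\le0$ and equals $(j,k)$ for $t\ge T$. It is implemented in (8) by $J_1=k_T/x_\xi$ and $J_2=-dj_T/dt$, so there is no offset. Let $\Psi_T$ be the solution with trivial data, let $E=\Psi_T-\Psi_{\rm ret}$, and define

$$
\mathcal J(T)=\sup_{t\ge T,\ x\in K}\big(|E|+|\partial_tE|+|\partial_xE|\big).
$$

Let $\omega_*=\min\{|\omega_n|:H_n\ne0\}$. By (7), this is the lowest frequency in the waveform.

We assume $\omega_*>0$. If a static harmonic is present, its field is a known multiple of $v_L$ on the left and of $v_R$ on the right. It can be supplied as exact initial data, and the theorem then applies to the rest of the mode.

**Theorem 2.** *Let $\kappa=2\pi/(3\sqrt3)$.*

*(a) For each $\epsilon>0$ there are start-ups, bounded with all derivatives uniformly in $T$, for which $\mathcal J(T)\le C_\epsilon\,e^{-(\kappa-\epsilon)\omega_*T}$ for large $T$.*

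*(b) Every family of start-ups with $\sup_{t\le T}|\Psi_T(t,x_0)|\le e^{o(T)}$ has $\mathcal J(T)\ge e^{-\kappa\omega_*T-o(T)}$.*

Part (b) uses only that, in $x\ge x_0$, the field $\Psi_T$ is a classical homogeneous solution that vanishes for $t\le0$. It therefore covers any forcing, damping, or initial data confined to $x<x_0$.

### A. A model kernel

By (5), the kernels behave at late times like superpositions of decaying exponentials. The simplest such superposition is $1/t=\int_0^\infty e^{-\sigma t}d\sigma$. For this kernel we seek a function on $[0,\tau]$ that has a substantial Fourier component at frequency $\omega$ but a very small Cauchy transform on $(\tau,\infty)$.

For $0<u<1$, define

$$
\vartheta(u)=\log\frac{1+\sqrt u}{1-\sqrt u},\qquad \varphi_N(u)=\sin N\vartheta(u).
$$

The derivative $\vartheta'=1/[\sqrt u\,(1-u)]$ takes its minimum $a=3\sqrt3/2=\pi/\kappa$ at $u=1/3$.

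The function $\cos\big(N\log\frac{\sqrt z+1}{\sqrt z-1}\big)$ is even in $\sqrt z$, so it is analytic off $[0,1]$. It is bounded and tends to 1 at infinity. Its values above and below the cut are $\cos N(\vartheta\mp i\pi)$, so its jump is $2i\sinh(\pi N)\varphi_N$. Cauchy's formula gives

$$
\int_0^1\frac{\varphi_N(u)\,du}{z-u}=\frac{\pi}{\sinh\pi N}\Big[1-\cos\Big(N\log\frac{\sqrt z+1}{\sqrt z-1}\Big)\Big]. \tag{12}
$$

For $z>1$ this is at most $2\pi/\sinh\pi N$.

Next consider $I_N=\int_0^1e^{iNau}\varphi_N\,du$. The phases $au\pm\vartheta$ have piecewise monotone derivatives. The only stationary point belongs to $au-\vartheta$ and lies at $u=1/3$, where the second derivative vanishes and the third does not. By stationary phase and van der Corput's lemma [14], $N^{1/3}|I_N|$ has a positive limit, and the integral over any subinterval is $O(N^{-1/3})$.

For $\omega>0$ we define the ramp

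$$
\beta(t)=\frac1{I_N}\int_0^{t/\tau}e^{iNau}\varphi_N(u)\,du\quad(0\le t\le\tau),\qquad N=\frac{\omega\tau}{a}, \tag{13}
$$

extended by 0 for $t<0$ and by 1 for $t>\tau$. For $\omega<0$ we conjugate the ramp for $|\omega|$, and also $I_N$.

The ramp is bounded uniformly for large $N$, and $\dot\beta e^{-i\omega t}=\varphi_N(t/\tau)/(\tau I_N)$. Since $\pi N=\kappa|\omega|\tau$, Eq. (12) achieves the exponent $\kappa$. The next lemma shows that no larger exponent is possible for the model.

**Lemma 1.** *Fix $\omega\ne0$ and $\kappa'>\kappa$. Let $\mathcal C(z)=\int_0^T\nu(t)\,dt/(z-t)$. Suppose that $|\mathcal C|\le A$ off $[0,T]$, and that $|\mathcal C|\le Ae^{-\kappa'|\omega|T}$ on $(T,\infty)$. Then*

$$
\Big|\int_0^T\nu\,e^{i\omega t}dt\Big|\le CATe^{-c_0T},
$$

*where $C$ and $c_0>0$ depend only on $\omega$ and $\kappa'$.*

*Proof.* On $\mathbb C\setminus[0,\infty)$, with $\mathrm{Im}\sqrt z>0$, put $q(z)=\pi^{-1}\mathrm{Im}\,\vartheta(z)$. This bounded positive harmonic function equals 0 on both sides of $(0,1)$ and 1 on both sides of $(1,\infty)$. The maximum principle gives

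$$
|\mathcal C(Tz)|\le Ae^{-\kappa'|\omega|Tq(z)}.
$$

We have $q(\bar z)=q(z)$, and Poisson's formula gives $q(z)/|\mathrm{Im}\,z|=\pi^{-1}\int_{\mathbb R} q(u')\,|u'-z|^{-2}du'$. Let $z\to u\in[0,1]$. By Fatou's lemma, the lower limit is at least $\pi^{-1}\int q(u')(u'-u)^{-2}du'$. For $0<u<1$ this is the normal derivative $\vartheta'(u)/\pi\ge1/\kappa$. At the endpoints it is infinite.

Hence $\kappa'q(z)-|\mathrm{Im}\,z|$ has a positive minimum on the boundary of a sufficiently thin neighborhood of $[0,1]$. Integrating over that boundary in

$$
\int_0^T\nu\,e^{i\omega t}dt=\frac{T}{2\pi i}\oint\mathcal C(Tz)\,e^{i\omega Tz}dz
$$

proves the claim. ∎

### B. Change of kernel

The following lemma carries exponential smallness from one density in (5) to another. For $w\in L^1(0,R)$, write $\mathcal Tw(t)=\int_0^Rw(\sigma)e^{-\sigma t}d\sigma$.

**Lemma 2.** *Suppose that $\|w\|_1\le A$ and that $|\mathcal Tw(t)|\le\eta A$ for all $t\ge0$, with $\eta\le1$. Let $b$ be analytic on $\Sigma$, with $|b|\le B|\sigma|$. Then for $t\geq0$,*

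$$
|\mathcal T(bw)(t)|\le C_{R,\zeta}\,AB\,\big(\eta^\mu+e^{-2Rt\sin\zeta}\big),\qquad \mu=\frac{\pi-4\zeta}{\pi+4\zeta}.
$$

*Proof.* Put $\Lambda(z)=\int_0^Rw\,d\sigma/(\sigma-z)$. For $|\arg z|\ge\pi/4$ we have $|z\Lambda|\le\sqrt2A$.

For $\mathrm{Re}\,z<0$ we have $\Lambda=\int_0^\infty e^{zt}\,\mathcal Tw\,dt$. Hence $|z\Lambda|\le\eta A/\sin\zeta$ on $|\arg z|=\pi/2+\zeta$. The three-lines theorem in the variable $\log z$ then gives $|z\Lambda|\le CA\eta^\mu$ on $|\arg z|=\pi/2-\zeta$.

By Cauchy's formula,

$$
\mathcal T(bw)(t)=-\frac1{2\pi i}\oint_{\partial\Sigma}b(z)e^{-zt}\Lambda(z)\,dz .
$$

The two straight sides give the first term of the bound. On the arc, $|\Lambda|\le A/R$ and $\mathrm{Re}\,z\ge2R\sin\zeta$, which gives the second. ∎

### C. Master wave equations: construction

We prove Theorem 2(a). Fix a small $\epsilon>0$. Choose $\zeta$ so that $\mu\ge1-\epsilon$, and then $R$ so that $R\epsilon\sin\zeta\ge\kappa\omega_*$. Let $P$ be the polynomial for $g$ from Proposition 1, and set $\tau=(1-3\epsilon)T$.

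**The start-up.** For each harmonic present, let $\beta_n$ be the ramp (13) with frequency $\omega_n$. Take a smooth function $\chi$ of unit integral supported in $[d,d+1]$, and define

$$
\alpha_n=\frac{P(\partial_t-i\omega_n)\,(\chi*\beta_n)}{P(-i\omega_n)} . \tag{14}
$$

Then $\alpha_n=0$ for $t\le d$, and $\alpha_n=1$ for $t\ge\tau+d+1$. Because $P$ has no imaginary zeros, every derivative of $\alpha_n$ is bounded uniformly in $n$ and $T$.

Let $H_T$ solve $LH_T=0$ sideways from the line $x=x_+$, with data

$$
(H_T,\partial_xH_T)=\sum_n\alpha_n(t)\,(H_n,H_n')(x_+)\,e^{-i\omega_nt}.
$$

Let $(j_T,k_T)$ be the values of $(H_T,\partial_\perp H_T)$ on the worldline. Sideways propagation has unit speed. So on $K$ we have $H_T=0$ for $t\le0$, and $H_T=H$ for $t\ge\tau+2d+1$. For large $T$ this is a start-up with the stated bounds. For a circular orbit it is simply $(\alpha_0j,\alpha_0k)$.

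**Reduction to a fixed source.** Put $Z=H-H_T$. Then $-E$ is the retarded solution with source $L[Z\,\Theta(x-x_p)]$. Split

$$
Z\,\Theta(x-x_p)=Z\,\Theta(x-x_+)+Z\,\mathbf 1_{\{x_p<x<x_+\}} .
$$

The last function is the retarded solution of its own source. To see this, cut it off in the remote past; by Proposition 1(i), the effect of the cutoff tends to zero. This function vanishes for $t\ge T$.

For $t\ge T$ we therefore have

$$
E=\sum_n\big[H_n'(x_+)\,g-H_n(x_+)\,\partial_{x'}g\big]_{x'=x_+}*\big[(1-\alpha_n)e^{-i\omega_nt}\big]. \tag{15}
$$

Let $D_n=(1-\beta_n)e^{-i\omega_nt}$. By (14),

$$
(1-\alpha_n)e^{-i\omega_nt}=\frac{P(\partial_t)\big[(\chi e^{-i\omega_nt})*D_n\big]}{P(-i\omega_n)}.
$$

It thus suffices to bound $[P(\partial_t)\gamma]*D_n$ for $t\ge\tau+2\epsilon T$, where $\gamma$ is $g$ or one of its derivatives.

**The estimate.** Integration by parts gives

$$
\int D_ne^{\sigma t}dt=\frac{S_n(\sigma)}{\sigma-i\omega_n},\qquad
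S_n(\sigma)=\frac1{I_N}\int_0^1\varphi_N(u)e^{\sigma\tau u}du,
$$

with $N=|\omega_n|\tau/a$. Set $w=S_ne^{-\sigma(\tau+\epsilon T)}$ and $b=\rho/(\sigma-i\omega_n)$. By (5), the quantity to be bounded is

$$
\mathcal T(bw)(t-\tau-\epsilon T)+O(e^{-R(t-\tau)}).
$$

We check the hypotheses of Lemma 2. First, $|w|\le|I_N|^{-1}e^{-\sigma\epsilon T}$. Second, for $t\geq0$ the integral $\int_0^\infty we^{-\sigma t}d\sigma$ equals $(\tau I_N)^{-1}$ times the left side of (12) at a point $z>1$. Removing the range $\sigma>R$ costs $O(|I_N|^{-1}e^{-R\epsilon T})$. Third, $|\sigma-i\omega_n|\ge\omega_*\sin\zeta$ on $\Sigma$.

So Lemma 2 applies with $A=C|I_N|^{-1}$, $\eta=e^{-\kappa\omega_*\tau}$, and $B$ independent of $n$. For $t\ge\tau+2\epsilon T$ it yields

$$
\big|[P(\partial_t)\gamma]*D_n\big|\le C\,(|\omega_n|T)^{1/3}\,e^{-(1-4\epsilon)\kappa\omega_*T}.
$$

The $H_n$ decay rapidly, so (15) and its first derivatives can be summed over $n$. Renaming $\epsilon$ proves (a). ∎

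### D. Master wave equations: lower bound

We prove Theorem 2(b). Suppose that $\mathcal J(T)\le e^{-\kappa'\omega_*T}$ along a sequence $T\to\infty$, with $\kappa'>\kappa$. Let $\omega$ be a frequency present with $|\omega|=\omega_*$, and let $A_*$ be its amplitude in $\Psi_{\rm ret}(t,x_0)$. By (7), and because $y_R$ has no real zeros at this frequency, $A_*\ne0$.

**The boundary condition.** Both $\Psi_T$ and $\Psi_{\rm ret}$ obey the exact radiation condition at $x_0$. For $\Psi_T$ this follows from the Laplace transform, and for $\Psi_{\rm ret}$ it holds harmonic by harmonic. Hence

$$
(\partial_t+\partial_x)E=\mathcal B*E\qquad\text{at }x=x_0 .
$$

Let $e(t)$ equal $E(t,x_0)$ for $t\le T$ and zero afterwards. Then $|e|\le e^{o(T)}$. Since $\mathcal B$ is integrable,

$$
|\mathcal B*e|\le C\mathcal J(T)\qquad(t\ge T).
$$

**Isolating one harmonic.** Convolve $T_r^{-1}\mathbf 1_{[0,T_r]}$ with a smooth bump of unit integral supported in $[0,1]$. Multiply the result by $e^{-i\omega t}$, and call it $\chi_1$. Convolution with $\chi_1$ preserves the harmonic $\omega$ and annihilates the others.

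Thus $\chi_1*e$ equals $-A_*e^{-i\omega t}$ for $t\le0$, and it vanishes for $t\ge T_1\equiv T+T_r+1$. The function $\nu_0=(\partial_t+i\omega)(\chi_1*e)$ is smooth and supported in $[0,T_1]$. For every fixed $p$,

$$
\int\nu_0e^{i\omega t}dt=A_*,\qquad
|\partial_t^p\nu_0|\le e^{o(T)},\qquad
|\mathcal B*\partial_t^p\nu_0|\le C_p\,\mathcal J(T)\ \ (t\ge T_1). \tag{16}
$$

**Passing to the model kernel.** Fix a small $\epsilon>0$. Choose $\zeta$ with $\mu\ge1-\epsilon$, and $R$ with $R\epsilon\sin\zeta\ge\kappa'\omega_*$. Let $\rho$ be the density for $\mathcal B$, and put

$$
S(\sigma)=\int\nu_0e^{\sigma t}dt,\qquad w=\rho\,S\,e^{-\sigma(T_1+\epsilon T)}.
$$

Equations (5) and (16) give $\|w\|_1\le e^{o(T)}$ and $|\mathcal Tw(t)|\le e^{-\kappa'\omega_*T+o(T)}$ for $t\ge0$.

By Proposition 1(ii), $\rho$ has finitely many zeros in $\Sigma$. Let $Q(\sigma)$ be $\sigma^{2\ell+3}$ times the monic polynomial with those zeros, counted with multiplicity. Then $b=Q/\rho$ is analytic on $\Sigma$ and is $O(|\sigma|)$. Also $Q(i\omega)\ne0$.

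Set $\nu=Q(-\partial_t)\nu_0$, so that $\int\nu e^{\sigma t}dt=QS$. Lemma 2 bounds the part $\sigma<R$ of

$$
\mathcal C(t)=\int\frac{\nu(t')\,dt'}{t-t'}=\int_0^\infty QS\,e^{-\sigma t}d\sigma
$$

for $t\ge T_2\equiv T_1+2\epsilon T$. The part $\sigma>R$ is at most $e^{-2R\epsilon T+o(T)}$. Therefore

$$
|\mathcal C(t)|\le e^{-(1-\epsilon)\kappa'\omega_*T+o(T)}\qquad(t\ge T_2).
$$

The derivative bounds in (16) also give $|\mathcal C(z)|\le e^{o(T)}$ everywhere off $[0,T_2]$.

Choose $\epsilon$ so small that $(1-\epsilon)\kappa'/(1+2\epsilon)>\kappa$. Lemma 1, applied on $[0,T_2]$, shows that $\int\nu e^{i\omega t}dt\to0$. But this integral equals the nonzero constant $Q(i\omega)A_*$. The contradiction proves (b). ∎

## IV. Conclusions

On an eccentric orbit, the persistent junk of [1] is the periodic radiating field (10). Away from resonance it produces the energy bias (11), which no amount of time averaging removes. It also emerges one power of $t$ more slowly than the ordinary Price tail decays.

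Once the jump is implemented consistently, a well-designed start-up reduces the remaining junk exponentially in its duration, despite the tail. The ramps (13) and (14) reach every exponent below $2\pi\omega_*/(3\sqrt3)$. No start-up of subexponential size confined to a fixed radius exceeds it. In particular, modes close to a resonance $m\Omega_\phi+n\Omega_r=0$ are intrinsically slow to start from trivial data.

These results concern the continuum equations for a fixed multipole on Schwarzschild. Theorem 2 determines the exponent but not the prefactor, and we have not tested the ramps numerically, so the gain at a given tolerance remains to be measured. The ramps are complex, with the mode $-m$ taking the conjugate of the start-up for $m$. The lower bound applies to real monotone ramps as well, but we do not claim that they attain it.

## Appendix: Green function and boundary kernel

We prove Proposition 1. The continuation in $s$ and the leading discontinuity are known [7,8,10]. We derive them in the form needed here, which covers both potentials and extends to the second sheet.

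### 1. Continuation in $s$

The Frobenius series at the horizon shows that $y_L/\Gamma(1+4Ms)$ is entire in $s$. We normalize $y_L$ so that $y_L(x,0)=v_L$.

Both potentials have the form $V=fr^{-2}U(2M/r)$, with $U$ rational and $U(0)=\ell(\ell+1)$. In terms of $z=sr$ and $\varepsilon=2Ms$, the radial equation is

$$
(f\partial_z)^2y=\big[1+fz^{-2}U(\varepsilon/z)\big]y,\qquad f=1-\varepsilon/z. \tag{A1}
$$

Let $Y(z,\varepsilon)\sim e^{-z}z^{-\varepsilon}$ be the solution that is recessive as $z\to+\infty$ [15]. Its Volterra series converges uniformly for bounded $\varepsilon$. So $Y$ is analytic in $\varepsilon$, and (A1) continues it in $z$ to the logarithmic cover of $|z|>C|\varepsilon|$.

Set $y_R=Y(sr,2Ms)$ for large $r$, and extend it inward by the radial equation. Then $\hat g$ and $\hat{\mathcal B}$ are meromorphic on the Riemann surface of $\log s$. Their poles lie at zeros of $W/\Gamma(1+4Ms)$ and of $y_R(x_0)$, respectively.

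There are no such zeros with $|\arg s|\le\pi/2$. For $\mathrm{Re}\,s>0$, multiply the equation by $\bar y$, integrate, and use $V>0$. For imaginary $s\ne0$, use that $y_L$ and $y_R$ carry nonzero fluxes of opposite sign.

### 2. Large $s$

For a small $\phi_0>0$, the potential $V$ is analytic and $O(|x|^{-2})$ on the double cones of half-angle $\phi_0$ about the real axis with vertices in $K$. Indeed, $V$ is an analytic function of $e^{x/2M}$ near the horizon, and $r=x+O(\log x)$ near infinity.

For $0\le\arg s\le(\pi+\phi_0)/2$, the solution $y_R$ is proportional to $e^{-sx}m_R$, where

$$
m_R(x)=1+\int_x^{x+\infty e^{-i\phi_0}}\frac{1-e^{-2s(x'-x)}}{2s}\,V(x')\,m_R(x')\,dx' .
$$

On this ray, $\mathrm{Re}[s(x'-x)]\ge|s||x'-x|\sin(\phi_0/2)$. Iteration gives $m_R=1+O(1/s)$ and $m_R'=O(1/s)$. The opposite ray treats $y_L$ in the same way, and conjugation treats negative $\arg s$.

So for large $|s|$ with $|\arg s|\le(\pi+\phi_0)/2$, there are no poles, and

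$$
\hat g=O\big(s^{-1}e^{-s|x-x'|}\big),\qquad \hat{\mathcal B}=O(s^{-1}). \tag{A2}
$$

Each derivative of $g$ costs one power of $s$. Since the sector is wider than a half-plane, (A2) also shows that $\mathcal B(t)$ is bounded on bounded intervals.

### 3. Small $s$

Let $s\to0$ with $|\arg s|\le3\pi/2$. The function $h(z)=Y(z,0)$ is $e^{-z}$ times a polynomial in $1/z$, and $h\sim(2\ell-1)!!\,z^{-\ell}$ as $z\to0$.

Fix a small $\delta>0$. Variation of parameters with $v_L$ and $v_R$, followed by Gronwall's inequality, gives

$$
y_L=v_L\big[1+O(|s|+|s|^2r^2)\big]
$$

from $K$ out to $r=\delta/|s|$. The same estimate holds for $y_L'$.

At $r=\delta/|s|$ we have $Y=h+O(s)$, and likewise for $\partial_zY$. Evaluating $W$ there gives $s^\ell W=(2\ell+1)!!\,[1+O(\delta)+o(1)]$. Since $\delta$ is arbitrary, $s^\ell W$ has the limit below. Integrating $(y_R/y_L)'=-W/y_L^2$ inward from the same radius gives the second limit:

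$$
s^\ell W\to(2\ell+1)!!,\qquad y_R/W\to v_R. \tag{A3}
$$

The Wronskian identity then gives $y_R'/W\to v_R'$. In particular, $\hat g$ and $\hat{\mathcal B}$ are bounded near $s=0$, and their poles do not accumulate there.

### 4. Discontinuity across the cut

Let the superscripts $\pm$ denote values at $s=\sigma e^{\pm i\pi}$. The function $\tilde Y=f^{1/2}Y$ satisfies

$$
\partial_z^2\tilde Y=\big[Q_0+\varepsilon Q_1+O(\varepsilon^2)\big]\tilde Y,\qquad
Q_0=1+\frac{\ell(\ell+1)}{z^2},\qquad Q_1=\frac2z+\frac{\rm const}{z^3}.
$$

We have $y_R^+(y_R^-)'-(y_R^+)'y_R^-=s\,\mathcal K(\varepsilon)$, where $\mathcal K$ is the $z$-Wronskian of $\tilde Y(ze^{2\pi i})$ and $\tilde Y(z)$. It may be evaluated on $|z|=1$, where $\tilde Y=h+O(\varepsilon)$ and $h$ is single-valued.

To first order in $\varepsilon$, $\mathcal K$ is minus the change of $h\,\partial_z\tilde Y-\tilde Y\partial_zh$ around that circle. Hence

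$$
\mathcal K=-\varepsilon\oint Q_1h^2dz+O(\varepsilon^2).
$$

Let $R_n=\mathrm{Res}_{z=0}\,z^{-n}h^2$. Multiply the identity $(h^2)'''=4Q_0(h^2)'+2Q_0'h^2$ by $z^{-n}$ and take residues:

$$
(n+1)\big[n(n+2)-4\ell(\ell+1)\big]R_{n+3}=4nR_{n+1}.
$$

The case $n=0$ gives $R_3=0$. Starting from $R_{1-2\ell}=[(2\ell-1)!!]^2$, the cases $n=-2\ell,-2\ell+2,\dots,-2$ give $R_1=(-1)^\ell$. Therefore $\mathcal K=-4\pi i(-1)^\ell\varepsilon+O(\varepsilon^2)$.

Direct subtraction, followed by (A3), now yields

$$
\frac{\hat g^--\hat g^+}{2\pi i}=\frac{s\,\mathcal K\,y_L(x)y_L(x')}{2\pi i\,W^+W^-}
\sim\frac{(-1)^{\ell+1}4M\,v_L(x)v_L(x')}{[(2\ell+1)!!]^2}\,\sigma^{2\ell+2}, \tag{A4}
$$

$$
\frac{\hat{\mathcal B}^--\hat{\mathcal B}^+}{2\pi i}=\frac{s\,\mathcal K}{2\pi i\,y_R^+(x_0)\,y_R^-(x_0)}
\sim\frac{(-1)^{\ell+1}4M}{[(2\ell+1)!!]^2\,v_R(x_0)^2}\,\sigma^{2\ell+2}. \tag{A5}
$$

Both hold as $\sigma\to0$ with $|\arg\sigma|\le\pi/2$. Equation (A4) may be differentiated in $x$ and $x'$, since it depends on them only through $y_L$.

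### 5. Inversion

By (A2) and (A3), only finitely many poles lie in

$$
\{|\arg s|\le\pi,\ \mathrm{Re}\,s\ge-R\}\ \cup\ \{\sigma e^{\pm i\pi}:\sigma\in\Sigma\}.
$$

All of them have $\mathrm{Re}\,s<0$. Let $P$ vanish at these points, with the appropriate multiplicities.

Deform the inversion contour for $P\hat\gamma$ onto three pieces:

- the two sides of the cut $[-R,0]$;
- the vertical segments from $-R$ to $-R\pm iS_0$, with $S_0$ large;
- the rays leaving $-R\pm iS_0$ in the directions $\pm(\pi/2+\phi_0/4)$.

By (A2), the segments and rays contribute $O(e^{-Rt})$ for $t\ge d+1$. The cut gives (5), with

$$
\rho(\sigma)=P(-\sigma)\,\frac{\hat\gamma^--\hat\gamma^+}{2\pi i}.
$$

Equations (A4) and (A5) then prove (ii).

For sufficiently small $R$ there are no poles in these regions, so we may take $P=1$. Integrating (A4) and (A5) against $\sigma^ne^{-\sigma t}$ proves (i). ∎
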